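\documentclass[12pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]

\title{\Large\bf Short proofs for the strong fractional choice number and
paint number of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Xu and Zhu proved that the strong fractional choice number $ch^s_f(G)$ and the
strong fractional paint number $\chi^s_{f,P}(G)$ of a finite graph $G$ are
rational, and that a single graph has both parameters equal to $\frac pq$
whenever $2\le\frac{2p}{2q+1}\le\lfloor\frac pq\rfloor$. This paper gives
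simpler proofs of both statements. For the first, Painter plays at random and
the law of large numbers applies. For the second, we give each vertex of an
inflated odd cycle a fixed set of at most $a$ vertices, one of which is coloured
each time that vertex is marked, until it is coloured itself. This argument
allows cliques of arbitrary sizes, and shows that an inflated odd cycle is
$(a,b)$-paintable if and only if $\frac ab$ is at least its fractional chromatic
number.
\end{abstract}

\section{Introduction}

Let $G$ be a finite non-empty graph and let $a,b$ be positive integers. We call
$G$ \emph{$(a,b)$-choosable} if, however each vertex $v$ is given a list $L(v)$
of $a$ colours, there are $b$-subsets $\phi(v)\subseteq L(v)$ such that adjacent
vertices get disjoint sets. When all lists are $\{1,\ldots,a\}$, such a $\phi$ is
an \emph{$(a,b)$-colouring}. The \emph{fractional chromatic number} $\chi_f(G)$
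is the infimum of the ratios $\frac ab$ for which $G$ has an $(a,b)$-colouring.
It is the value of a linear program with integer data, so the infimum is
attained and is rational \cite{SU}.

Paintability is the online form of choosability \cite{Schauz,Zhu09}. In the
\emph{$(a,b)$-painting game}, every vertex starts with $a$ tokens. In a round,
Lister \emph{marks} a non-empty set of vertices that still have tokens and takes
one token from each. Painter then gives a new colour to an independent set of
marked vertices. Play continues until no token is left, and Painter wins if every
vertex has received at least $b$ colours. If she has a winning strategy, then $G$
is \emph{$(a,b)$-paintable}. (It is customary to drop a vertex from the game once
it has $b$ colours. This makes no difference, as Painter can ignore such
vertices.) The least $a$ for which $G$ is $(a,1)$-choosable is denoted by $ch(G)$,
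and the least $a$ for which it is $(a,1)$-paintable by $\chi_P(G)$. Lister can
reveal a list assignment one colour at a time, so
\begin{equation}\label{eq:chain}
\text{$G$ is $(a,b)$-paintable}\ \Longrightarrow\
\text{$G$ is $(a,b)$-choosable}\ \Longrightarrow\ \frac ab\ge\chi_f(G).
\end{equation}

Alon, Tuza and Voigt \cite{ATV} showed that $\chi_f(G)$ is also the infimum of
the ratios $\frac ab$ for which $G$ is $(a,b)$-choosable, and Gutowski
\cite{Gutowski} showed the same for paintability. New parameters arise if one
asks that \emph{all} ratios above a threshold work \cite{Zhu17,XZ}.

\begin{definition}
The \emph{strong fractional choice number} $ch^s_f(G)$ is the infimum of the
reals $r$ such that $G$ is $(a,b)$-choosable whenever $\frac ab\ge r$. Replacing
``choosable'' by ``paintable'' gives the \emph{strong fractional paint number}
$\chi^s_{f,P}(G)$.
\end{definition}

By \eqref{eq:chain}, $\chi_f(G)\le ch^s_f(G)\le\chi^s_{f,P}(G)$. For recent work
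on $ch^s_f$, see \cite{HX} on triangle-free planar graphs, and \cite{GX,HL} for
graphs with $ch^s_f(G)>ch(G)$.

The main results of Xu and Zhu \cite{XZ} concern the values that these parameters
take, and we reprove them in full. Section \ref{sec:basic} shows that both
parameters are rational \cite[Theorem 2.3]{XZ}. Section \ref{sec:construct}
computes them for all inflations of odd cycles, which includes
\cite[Theorem 3.1 and Proposition 3.3]{XZ}. The only outside results used in
these two sections are the attainment of $\chi_f(G)$, the weak law of large
numbers and the determinacy of finite games. Section \ref{sec:gap} obtains the
unbounded gap between the two parameters as a by-product, and Section
\ref{sec:open} recalls an open problem. The results of \cite{XZ} on planar graphs
and on line graphs of bipartite graphs are not treated here.

\section{Basic properties}\label{sec:basic}

Assigning colours at random to the classes of a fixed colouring is a classical
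device in list colouring (see \cite{ERT,ATV}), and using a random player to prove
that a winning strategy exists is a standard device in games (see
\cite{Spencer}). The next lemma combines the two.

\begin{lemma}\label{lem:random}
Let $X$ be the number of successes in $a$ independent trials, each with success
probability $1/\chi_f(G)$. If $|V(G)|\Pr(X<b)<1$, then $G$ is $(a,b)$-paintable.
\end{lemma}

\begin{proof}
The game is finite and has perfect information, so it is enough to show that no
strategy of Lister is winning. Fix such a strategy, and fix a $(p,q)$-colouring
$\phi$ with $\frac pq=\chi_f(G)$. After each move of Lister, let Painter draw
$c\in\{1,\ldots,p\}$ uniformly at random and colour the marked vertices $v$ with
$c\in\phi(v)$. Each vertex is marked $a$ times, and each time it is coloured with
probability $\frac qp$, whatever has happened before. So its number of colours is
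distributed as $X$. By the union bound, Painter wins with positive probability.
\end{proof}

\begin{theorem}\label{thm:rational}
Both $ch^s_f(G)$ and $\chi^s_{f,P}(G)$ are rational for every finite graph $G$.
\end{theorem}

\begin{proof}
Let $s$ be one of the two parameters. Call $(a,b)$ \emph{bad} if $G$ is not
$(a,b)$-choosable, or not $(a,b)$-paintable, respectively. By definition, $s$ is
the supremum of $\frac ab$ over the bad pairs. If $s=\chi_f(G)$ we are done.
Otherwise fix $t$ with $\chi_f(G)<t<s$. For $\frac ab\ge t$ we have
\[
\Pr(X<b)\le\Pr\Bigl(\frac Xa<\frac1t\Bigr),
\]
and the right side tends to $0$ as $a\to\infty$, by the law of large numbers. By
Lemma \ref{lem:random} and \eqref{eq:chain}, $a$ is bounded over the bad pairs
with $\frac ab\ge t$, and so is $b\le a$. Thus there are finitely many such pairs,
and $s$ is the largest of their ratios.
\end{proof}

The reduction to finitely many pairs is the same as in \cite{XZ}. There it rests
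on a form of Gutowski's theorem \cite{Gutowski}, which is proved by keeping a
counter modulo $p$ for every subset of $V(G)$ and adding up the rounding errors.
Random play needs no counters and no error estimate.

\section{Graphs with prescribed $ch^s_f(G)$ and $\chi^s_{f,P}(G)$}
\label{sec:construct}

Let $k\ge1$. An \emph{inflation} of $C_{2k+1}$ is a graph $G$ whose vertex set is
divided into cliques $V_0,V_1,\ldots,V_{2k}$, called \emph{classes}, such that
vertices of different classes are adjacent exactly when the classes are
consecutive. Indices are read modulo $2k+1$, and some classes may be empty. Put
\[
\rho(G)=\max\Bigl\{\max_j|V_{j-1}\cup V_j|,\ \frac{|V(G)|}{k}\Bigr\}.
\]
Each $V_{j-1}\cup V_j$ is a clique and each independent set has at most $k$
vertices, so $\chi_f(G)\ge\rho(G)$.

\begin{theorem}\label{thm:inflation}
An inflation $G$ of $C_{2k+1}$ is $(a,b)$-paintable whenever
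$\frac ab\ge\rho(G)$. Hence
\[
ch^s_f(G)=\chi^s_{f,P}(G)=\chi_f(G)=\rho(G).
\]
\end{theorem}

\begin{proof}
We may assume that $b=1$. Indeed, replacing each vertex by a clique of $b$ copies
gives an inflation $G'$ with $\rho(G')=b\rho(G)\le a$. Painter follows a winning
strategy for the $(a,1)$-game on $G'$, marking all copies of each marked vertex
of $G$, and colouring a vertex whenever one of its copies is coloured. The $b$
copies are coloured in different rounds, so she wins the $(a,b)$-game on $G$.

Start with the sets $R_j=V_{j-1}\cup V_j$, each of size at most $a$. The $k$ sets
$R_2,R_4,\ldots,R_{2k}$ partition $V(G)\setminus V_0$. Since $|V(G)|\le ka$, we
can distribute the vertices of $V_0$ among these $k$ sets so that every $R_j$
still has size at most $a$. Fix these enlarged sets.

\begin{claim}\label{claim}
Every $U\subseteq V(G)$ contains an independent set $I$ that meets $R_j$ whenever
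$U$ meets $V_j$.
\end{claim}

Suppose that $U$ misses a class $V_s$. Visit $V_{s+1},\ldots,V_{s+2k}$ in order,
and take one vertex of $U\cap V_j$ if this set is non-empty and nothing was taken
from $V_{j-1}$. The resulting set $I$ is independent, and it meets
$V_{j-1}\cup V_j$ whenever $U$ meets $V_j$.

Suppose that $U$ meets every class. Pick $x\in U\cap V_0$, and let
$s\in\{2,4,\ldots,2k\}$ be such that $x\in R_s$. Let $I$ consist of $x$ and one
vertex of $U$ from each of
\[
V_2,V_4,\ldots,V_{s-2}\qquad\text{and}\qquad V_{s+1},V_{s+3},\ldots,V_{2k-1},
\]
where either list may be empty. Then $I$ is independent, it meets
$V_{j-1}\cup V_j$ for all $j\ne s$, and it meets $R_s$ in $x$. This proves the
claim.

In each round, Painter applies Claim \ref{claim} to the set $U$ of marked
uncoloured vertices and colours $I$. If some $v\in V_j$ were never coloured, then
each of the $a$ rounds in which $v$ is marked would colour a new vertex of
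$R_j\setminus\{v\}$. But this set has at most $a-1$ vertices. So Painter wins.
\end{proof}

The greedy pass and the alternating sets in Claim \ref{claim} are the two kinds of
move used in \cite{XZ}, and the last paragraph is the usual count of the kernel
method (see \cite{Galvin}). The simplification comes from distributing $V_0$
before the game begins. In \cite{XZ}, Painter rotates through the $2k+1$
alternating patterns, and the analysis bounds the number of rounds that meet all
classes, bounds the share of each pattern among them, and combines these bounds
after rounding. Here her move depends only on $U$, and the only estimate needed is
$|R_j|\le a$.

Inflations of odd cycles are line graphs of multigraphs, and for list colouring
the equality $ch(G)=\lceil\rho(G)\rceil$ is due to Woodall \cite{Woodall}.
Plantholt and Tipnis \cite{PT} extended his result, by a form of Galvin's method,
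to multigraphs whose underlying graph is bipartite plus one edge. Neither result
is used above. We have not compared their proofs with ours in detail, and we claim
no priority over them for list colouring.

For $n\ge m\ge0$ with $n\ge1$, let $G_{n,m,k}$ be the inflation in which
$V_1,V_3,\ldots,V_{2k-1}$ have size $n$ and $V_0,V_2,\ldots,V_{2k}$ have size $m$.
It has $k(n+m)+m$ vertices, and two consecutive classes contain at most $n+m$ of
them. So Theorem \ref{thm:inflation} gives \cite[Theorem 3.1]{XZ}.

\begin{corollary}\label{cor:nmk}
$ch^s_f(G_{n,m,k})=\chi^s_{f,P}(G_{n,m,k})=\chi_f(G_{n,m,k})=n+m+\frac mk$.
\end{corollary}

\begin{proposition}\label{prop:pq}
If positive integers $p,q$ satisfy $\frac{2p}{2q+1}\le\lfloor\frac pq\rfloor$,
then some graph $G$ has $ch^s_f(G)=\chi^s_{f,P}(G)=\chi_f(G)=\frac pq$.
\end{proposition}

\begin{proof}
Write $p=qt+m$ with $t=\lfloor\frac pq\rfloor$. The hypothesis gives $t\ge1$ and
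$2m\le t$. Apply Corollary \ref{cor:nmk} to $G_{t-m,m,q}$, as in \cite{XZ}.
\end{proof}

\section{Relation between $ch^s_f(G)$ and $\chi^s_{f,P}(G)$}\label{sec:gap}

It is shown in \cite[Corollary 4.3]{XZ} that $\chi^s_{f,P}-ch^s_f$ is unbounded on
complete bipartite graphs. Lemma \ref{lem:random} reduces this at once to the case
$b=1$. For that case we quote two results:
$ch(K_{n,n})=(1+o(1))\log_2n$ by Erd\H{o}s, Rubin and Taylor \cite{ERT}, and
$\chi_P(K_{n,n})-ch(K_{n,n})=\Theta(\log\log n)$ by Duraj, Gutowski and Kozik
\cite{DGK}.

\begin{proposition}
For all large $n$,
\[
ch^s_f(K_{n,n})=ch(K_{n,n})-1\quad\text{and}\quad
\chi^s_{f,P}(K_{n,n})=\chi_P(K_{n,n})-1.
\]
In particular, the two parameters differ by $\Theta(\log\log n)$.
\end{proposition}

\begin{proof}
Put $t=3+\frac34\log_2(2n)$, and suppose that $b\ge2$ and $\frac ab\ge t$. Then
$\frac a3\ge b+\frac12\log_2(2n)$. We have $\chi_f(K_{n,n})=2$ and
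$(\frac58)^3<\frac14$, so Markov's inequality gives
\[
\Pr(X<b)\le4^b\,\mathbb E\,4^{-X}=4^b\Bigl(\frac58\Bigr)^a<4^{b-a/3}\le\frac1{2n}.
\]
By Lemma \ref{lem:random}, every bad pair with $b\ge2$ has ratio less than $t$,
for either parameter. The largest bad ratio with $b=1$ is $ch(K_{n,n})-1$ or
$\chi_P(K_{n,n})-1$, respectively, and both exceed $t$ for large $n$.
\end{proof}

\section{Open problems}\label{sec:open}

Xu and Zhu \cite{XZ} conjectured that each of the two parameters takes every
rational value $r\ge2$. This paper does not settle their conjecture. Among the
values with denominator at most $3$, Proposition \ref{prop:pq} misses only
$\frac83$ and $\frac{11}3$, and unequal class sizes do not help. To see this, note
that an inflation with $w=\max_j|V_{j-1}\cup V_j|$ has at most $(2k+1)w/2$
vertices. If $\rho(G)$ has denominator $3$, then $k\ge3$, and so
$\rho(G)\le\frac76w\le\frac76\lfloor\rho(G)\rfloor$. This excludes both values.

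\begin{question}
Does either parameter take the value $\frac83$ or the value $\frac{11}3$?
\end{question}

\end{document}
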